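\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}[2]{\mathcal M_{#1}(#2)}
\newcommand{\Gred}{\mathcal G^{\mathrm{red}}_\Sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\odet}{odet}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fun}{Fun}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

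\title{Batalin-Vilkovisky structures on moduli spaces:\\ a short proof by sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a foliated oriented surface with boundary, and let $G$ be a Lie supergroup with an odd invariant scalar product. Alekseev, Naef, Pulmann and \v{S}evera proved that the moduli space of flat $G$-connections on $\Sigma$ has a natural Batalin-Vilkovisky (BV) operator. For $G=Q(n)$, they showed that odd traces of holonomies relate this operator to the Goldman-Turaev Lie bialgebra.

We give a short self-contained proof of both theorems. We draw $\Sigma$ as rectangles joined by bands, and follow a Fock-Rosly sum as a horizontal line sweeps across the rectangles. The sum changes only at crossings of curves and at their tangencies with the line. The resulting identity gives at once the independence of the skeleton, the independence of the marked points, and the intersection formula for the BV operator.
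\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, and let $G$ be a Lie supergroup with Lie superalgebra $\g$. By a function on the moduli space
\[
\M{\Sigma}{G}=\Hom(\pi_1(\Sigma),G)/G
\]
we mean an invariant function on $\Hom(\pi_1(\Sigma),G)$.

For $G=GL(n)$, Goldman \cite{Goldman} computed the Atiyah-Bott Poisson bracket \cite{AB} of traces of holonomies in terms of a Lie bracket of loops on $\Sigma$. Turaev \cite{Turaev} found a compatible cobracket on the space $\Gred$ spanned by free homotopy classes of loops, modulo the trivial loop. A geometric counterpart of this cobracket was discovered by Alekseev, Naef, Pulmann and \v{S}evera. It is a \emph{BV operator}, that is, an odd second order differential operator with $\Delta(1)=0$ and $\Delta^2=0$. Their two main results are the following.

\begin{theorem}[\cite{ANPS}]\label{thm:BV}
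Suppose that $\g$ has an odd invariant scalar product. Every foliation $f$ of $\Sigma$ determines a natural BV operator $\Delta^f$ on $\M{\Sigma}{G}$. For unimodular $\g$, all foliations give the same operator.
\end{theorem}

\begin{theorem}[\cite{ANPS}]\label{thm:Goldman}
For the queer supergroup $Q(n)$, odd traces of holonomies define a morphism of BV algebras $\wedge\Gred\to\Fun(\M{\Sigma}{Q(n)})$. The BV operator on the source is built from the Goldman bracket and twice the Turaev cobracket. Odd determinants extend this morphism to $\wedge(\Gred\oplus H_1(\Sigma,\R))$.
\end{theorem}

The operator is constructed in the manner of Fock and Rosly \cite{FR}. Fix a nonempty finite set $V\subset\partial\Sigma$, and put
\[
\M{\Sigma,V}{G}=\Hom(\Pi_1(\Sigma,V),G),
\]
so that $\M{\Sigma}{G}$ is the quotient by the gauge group $G^V$. A skeleton $\Gamma\subset\Sigma$ with vertex set $V$ identifies $\M{\Sigma,V}{G}$ with a power of $G$. There one has an explicit odd second order operator $\Delta^\Gamma$, recalled in \eqref{eq:FR} below. Theorem \ref{thm:BV} comes from a more precise statement, in which $\phi\in U\g$ is the cubic Cartan element and $\rho_p$ is the gauge action at $p$.

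\begin{theorem}[\cite{ANPS}]\label{thm:quasi}
Let the foliation be tangent to $\partial\Sigma$ at $V$. The operator $\Delta=\Delta^\Gamma$ on $\M{\Sigma,V}{G}$ is the same for all skeletons, and is unchanged by homotopies of such foliations. It is a quasi-BV operator: it is $G^V$-invariant, and
\[
\Delta(1)=0,\qquad \Delta^2=\sum_{p\in V}\rho_p(\phi).
\]
\end{theorem}

The proofs in \cite{ANPS} have two topological parts. First, any two skeletons are connected by elementary moves, using Penner's theorem on fatgraphs. The operator is checked against each move, with a separate fusion argument for loops. Second, a sum of chords over intersections of curves is shown to be invariant under Reidemeister moves. It is then matched with $\Delta$ by going through the relative positions of two strands at a marked point.

The purpose of this paper is to replace both parts by one short argument. The Fock-Rosly formula defines an operator $\Delta^\gamma$ for \emph{any} system of curves $\gamma$. We prove directly that
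\begin{equation}\label{eq:intro}
\Delta^\Gamma(\hol_\gamma^*F)=\hol_\gamma^*(\Delta^\gamma F)+\sum_{q}C_q ,
\end{equation}
with one chord term $C_q$ for each double point of $\gamma$. For this we write a Fock-Rosly sum over the points where $\gamma$ meets a horizontal line, and move the line. The two end positions give $\Delta^\gamma$ and $\Delta^\Gamma$, crossings give the chords, and tangencies give the rotation numbers.

If $\gamma$ is a second skeleton, there are no double points, and \eqref{eq:intro} says that the two operators agree. If $\gamma$ consists of closed curves and $G=Q(n)$, then $\Delta^\gamma=0$, and \eqref{eq:intro} reduces Theorem \ref{thm:Goldman} to a short matrix computation. We never decompose a change of skeleton, or a homotopy of curves, into moves.

Let us indicate what is borrowed. All the statements, including the intersection formula \eqref{eq:intro} in an equivalent form, are due to \cite{ANPS}. So are the cancellation between parallel strands in Section \ref{sec:top} and the algebraic identities in Section \ref{sec:Q} and Appendix \ref{app}. We prove all of them here, and use no result of \cite{ANPS} as an input. Our induction for $\Delta^2$ is an algebraic form of the fusion of \cite{AKSM}, and chords as functions on moduli spaces go back to \cite{AMR}.

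In the even case, intersection formulas were obtained by Massuyeau-Turaev \cite{MT}, Nie \cite{Nie} and Li-Bland-\v{S}evera \cite{LBS}. The idea that such a formula describes the Fock-Rosly structure without a skeleton is theirs. Cutting a surface along arcs is used for related purposes in \cite{Gates}. Slicing a diagram into crossings, cups and caps is familiar from quantum invariants \cite{RT}; see \cite{Faitg} for holonomies of tangles on surfaces. Our contribution is the use of this slicing for the operator $\Delta$. Later work \cite{PP,Merkulov} carries the constructions of \cite{ANPS} over to quivers and to derived moduli spaces; we know of no other proof of the theorems above.

The paper is organized as follows. Section \ref{sec:FR} sets up the Fock-Rosly operators, and Section \ref{sec:top} proves \eqref{eq:intro}. Theorems \ref{thm:quasi} and \ref{thm:BV} are deduced in Section \ref{sec:BV}, and Theorem \ref{thm:Goldman} in Section \ref{sec:Q}. Appendix \ref{app} contains two computations in $U\g$.

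\section{Fock-Rosly operators}\label{sec:FR}

\subsection{Lie superalgebras with an odd pairing}

Let $\langle\,,\rangle$ be an odd, graded-symmetric, nondegenerate, $\Ad_G$-invariant pairing on $\g$. Choose a basis $e_\alpha$ of the even part of $\g$, and let $e^\alpha$ be the dual basis of the odd part. Put
\[
t=\sum_\alpha\,(e_\alpha\otimes e^\alpha-e^\alpha\otimes e_\alpha),
\qquad
\mu=\sum_\alpha\,[e_\alpha,e^\alpha].
\]
The tensor $t$ is the inverse of the pairing. Hence $t$ and $\mu$ are $\Ad_G$-invariant; in particular, $\mu$ is central. Both are odd. Each term of $t$ has one even factor, so permuting the factors produces no Koszul sign.

Identities between elements of $G$ are understood on points with values in an arbitrary supermanifold. The left-invariant vector field $x^L$ is defined by
\[
F(g\exp(\eta x))=F(g)+\eta\,(x^LF)(g),
\]
where $\eta$ is a square-zero parameter of the same parity as $x$. The right-invariant field $x^R$ is defined in the same way using $\exp(\eta x)g$.

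\subsection{Surfaces}

We widen each marked point $p\in V$ to a short interval in $\partial\Sigma$, so that curves ending at $p$ can have distinct endpoints. A foliation enters only through its line field, which we take to be tangent to these intervals. Pictures are oriented counter-clockwise, with the marked interval at the bottom.

\begin{definition}
A \emph{system of curves} $\gamma=(\gamma_1,\dots,\gamma_k)$ is an immersion of $k$ oriented intervals or circles in $\Sigma$, whose only multiple points are transverse interior double points. It meets $\partial\Sigma$ exactly at its ends, transversally, and inside the marked intervals. The ends at each $p\in V$ are ordered from right to left.
\end{definition}

The \emph{rotation number} $\rot(\gamma_i)\in\frac12\mathbb Z$ counts the turns of the line field relative to the tangent of $\gamma_i$. For a generic curve, a tangency with a leaf contributes $+\frac12$ if the curve bends clockwise relative to the leaves, and $-\frac12$ otherwise. This number is invariant under regular homotopies of the curve and homotopies of the line field which keep the two transverse at the ends.

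A \emph{skeleton} is an embedded oriented graph $\Gamma$ with vertex set $V=\Gamma\cap\partial\Sigma$, onto which $\Sigma$ deformation retracts. After spreading their ends, its edges form a system of curves without double points. The surface is a thickening of $\Gamma$, which we describe as follows (up to rounding corners):
\begin{itemize}
\item for each $p\in V$ there is a rectangle $R_p=[0,1]^2$, whose bottom side is the marked interval;
\item for each edge $\ell$ there is a band, attached to the top sides of the rectangles along two intervals, one for each half-edge of $\ell$;
\item the edge $\ell$ is vertical in the rectangles and follows the core of its band.
\end{itemize}
The edges freely generate $\Pi_1(\Sigma,V)$. Their holonomies $g_\ell$ therefore identify $\M{\Sigma,V}{G}$ with $G^{E}$, where $E$ is the set of edges. Paths and holonomies are composed from right to left.

\subsection{The operator of a system of curves}

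Let $\gamma$ be a system of $k$ curves. Call $F\in\Fun(G^k)$ \emph{admissible} if it is invariant under conjugation in each variable belonging to a circle. Evaluating such an $F$ on the holonomies of $\gamma$ gives a function $\hol_\gamma^*F$ on $\M{\Sigma,V}{G}$.

For an end $a$ of $\gamma_i$ and $x\in\g$, let $(x)_a$ be the following vector field on the $i$th factor of $G^k$: it is $x^L$ if $\gamma_i$ starts at $a$, and $-x^R$ if $\gamma_i$ finishes at $a$. These are mutually commuting actions of $\g$. For $a\ne b$, put
\[
t_{ab}=\sum_\alpha\big((e_\alpha)_a(e^\alpha)_b-(e^\alpha)_a(e_\alpha)_b\big)=-t_{ba}.
\]

\begin{definition}
The \emph{Fock-Rosly operator} of $\gamma$ acts on admissible functions by
\begin{equation}\label{eq:FR}
\Delta^\gamma=\frac12\sum_{p\in V}\ \sum_{a<b\text{ at }p}t_{ab}+\sum_{i}\rot(\gamma_i)\,\mu^L_i .
\end{equation}
\end{definition}

For a skeleton, we regard $\Delta^\Gamma$ as an operator on $\M{\Sigma,V}{G}\cong G^E$. It is the operator of \cite[Section 3.2]{ANPS}, where $2\mu$ is denoted by $\nu$. The gauge action at $p$ is generated by $\rho_p(x)=\sum_{a\text{ at }p}(x)_a$.

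\section{Topological interpretation of \texorpdfstring{$\Delta$}{Delta}}\label{sec:top}

\subsection{Chords}

Fix a system $\gamma$ and an admissible function $F$. Let $u\neq v$ be two points of the domain of $\gamma$, and join their images to $V$ by auxiliary paths. The holonomy of the curve through $u$ then splits at $u$ as a product $AB$. To \emph{insert} $h\in G$ at $u$ means to replace this product by $AhB$.

Insert $h_u$ at $u$ and $h_v$ at $v$, and apply $F$. This gives a function $F_{uv}$ on $\M{\Sigma,V}{G}\times G\times G$. Differentiating in $h_u$ and $h_v$, we define
\[
C(u,v)=\sum_\alpha\big((e_\alpha)^L_u(e^\alpha)^L_v-(e^\alpha)^L_u(e_\alpha)^L_v\big)F_{uv}\Big|_{h_u=h_v=1}.
\]
Since $t$ is invariant, $C(u,v)$ is unchanged if both insertions are conjugated by the same element of $G$.

\begin{definition}\label{def:chord}
Let $q$ be a double point of $\gamma$. Name its preimages $u,v$ so that the basis $(\dot\gamma(u),\dot\gamma(v))$ is positive. The \emph{chord term} of $q$ is $C_q=C(u,v)$, computed with the same auxiliary path at $u$ and at $v$.
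\end{definition}

Changing that path conjugates both insertions by one element, so $C_q$ is well defined.

\subsection{The intersection formula}

\begin{theorem}\label{thm:main}
For every skeleton $\Gamma$, system of curves $\gamma$ and admissible function $F$,
\[
\Delta^\Gamma(\hol_\gamma^*F)=\hol_\gamma^*(\Delta^\gamma F)+\sum_{q}C_q ,
\]
where $q$ runs over the double points of $\gamma$.
\end{theorem}

\begin{proof}
No term of the formula changes under an ambient isotopy of $\gamma$ fixing the marked intervals, or under a homotopy of the line field fixed on them. The rectangles retract to their bottom sides, so we may assume that the line field is horizontal on them. Make $\gamma$ transverse to an arc cutting across each band, and stretch a thin neighborhood of this arc over the whole band. Now $\gamma$ passes through the bands along disjoint parallels of the cores. After a small perturbation, the height function in the rectangles has only nondegenerate critical points on $\gamma$, and these points and the double points all have different heights.

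The holonomy of $\gamma_i$ is a word with one letter $g_\ell^{\pm1}$ for each passage through a band; for a circle, the word is cyclic. For points in $R_p$ we use auxiliary paths inside $R_p$, so an insertion simply adds a letter to this word. Put
\[
N_i=\hol_\gamma^*(\mu_i^LF).
\]
As $\mu$ is invariant, differentiating an insertion at \emph{any} point of $\gamma_i$ along $\mu$ gives $N_i$. We have three rules.
\begin{enumerate}
\item[(a)] $C(v,u)=-C(u,v)$.
\item[(b)] $C(u,v)$ is constant when $u$ moves along its curve within a rectangle without meeting $v$ in the domain of $\gamma$.
\item[(c)] If $v$ is reached from $u$ by following $\gamma_i$ forwards within a rectangle, then $C(u,v)=-N_i$.
\end{enumerate}
Rule (a) is the antisymmetry of $t$, and in (b) the word does not change. In (c), the function $F_{uv}$ depends on the insertions only through $h_vh_u$. It is therefore differentiated by $\sum_\alpha(e^\alpha e_\alpha-e_\alpha e^\alpha)=-\mu$.

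Let $s\in[0,1]$ be a height containing no double point and no critical point. In each rectangle, order the points of $\gamma$ at height $s$ from right to left. Put $\sigma_u=1$ if $\gamma$ goes up at $u$, and $\sigma_u=-1$ if it goes down. Define
\[
S(s)=\frac12\sum_{p\in V}\ \sum_{\substack{u<v\text{ in }R_p\\ \text{at height }s}}\sigma_u\sigma_v\,C(u,v).
\]
Finally, write $\rot(\gamma_i)=r_i+r_i'$, where $r_i$ comes from the rectangles and $r_i'$ from the bands.

\medskip
\textbf{The bottom.} The points at height $0$ are the ends of $\gamma$. An insertion at a starting point gives $x^L$, and there $\sigma=1$. An insertion at a finishing point gives $x^R$, and there $\sigma=-1$. So $S(0)$ is the second order part of $\Delta^\gamma$:
\begin{equation}\label{eq:bottom}
\hol_\gamma^*(\Delta^\gamma F)=S(0)+\sum_i(r_i+r_i')N_i .
\end{equation}

\textbf{The top.} For a half-edge $a$ of $\Gamma$, write $u\in a$ if the point $u$ of $\gamma$ lies on the corresponding attaching interval. Let an edge $\ell$ start at $a$ and finish at $\bar a$. The fields $(x)_a$ and $(x)_{\bar a}$ generate the action $g_\ell\mapsto k_{\bar a}^{-1}g_\ell k_a$. On the words of $\gamma$, the action of any half-edge $b$ thus inserts $k_b^{\sigma_u}$ at every $u\in b$. By the chain rule, for $a\ne b$,
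\[
t_{ab}(\hol_\gamma^*F)=\sum_{u\in a,\ v\in b}\sigma_u\sigma_v\,C(u,v).
\]
One half of the sum of these expressions over $a<b$ is $S(1)$, except for the pairs $u<v$ on one attaching interval.

These remaining pairs cancel. Let $\bar u,\bar v$ be the other ends of the two passages through the band. Moving both insertions across the band conjugates them by the same element $g_\ell^{\pm1}$, so $C(\bar u,\bar v)=C(u,v)$. Also $\sigma_{\bar u}\sigma_{\bar v}=\sigma_u\sigma_v$. Since $\Sigma$ is oriented, the band reverses the order of the strands: $\bar v<\bar u$. By (a), the terms of the two pairs are opposite.

In the same way, $\mu_\ell^L(\hol_\gamma^*F)$ is a sum with one term $\pm N_i$ for each passage of $\gamma_i$ through the band of $\ell$. The sign is $+$ when the passage has the direction of $\ell$. That passage contributes $\pm\rot(\ell)$ to $r'_i$, with the same sign. Hence
\begin{equation}\label{eq:top}
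\Delta^\Gamma(\hol_\gamma^*F)=S(1)+\sum_i r_i'N_i .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1]
\foreach \x in {0,3.5,7}{
 \draw[dashed,gray] (\x-1.1,0.45)--(\x+1.1,0.45);
 \draw[dashed,gray] (\x-1.1,-0.45)--(\x+1.1,-0.45);}
\draw[thick,->] (-0.7,-0.7)--(0.7,0.7) node[above]{$u$};
\draw[thick,->] (0.7,-0.7)--(-0.7,0.7) node[above]{$v$};
\node at (0,-1.3) {$C_q$};
\draw[thick,->] (4.1,0.7) node[above]{$u$} .. controls (4.1,-0.4) and (2.9,-0.4) .. (2.9,0.7) node[above]{$v$};
\node at (3.5,-1.3) {$+\frac12N_i$};
\draw[thick,->] (7.6,-0.7) node[right]{$u$} .. controls (7.6,0.4) and (6.4,0.4) .. (6.4,-0.7) node[left]{$v$};
\node at (7,-1.3) {$-\frac12N_i$};
\end{tikzpicture}
\caption{The change of $S$ from the lower dashed line to the upper one.}
\label{fig:sweep}
\end{figure}

\textbf{The sweep.} Let $s$ increase from $0$ to $1$. By (b), the sum $S(s)$ can change only at a double point or a critical point; see Figure \ref{fig:sweep}.

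At a double point $q$, two neighboring points exchange their order, and only their common term changes. Name them so that $u<v$ above $q$. By (a), the jump is $\sigma_u\sigma_vC(u,v)$. The sign $\sigma_u\sigma_v$ is the orientation of $(\dot\gamma(u),\dot\gamma(v))$, so the jump is $C_q$.

At a critical point of $\gamma_i$, two neighboring points $u<v$ with $\sigma_u=-\sigma_v$ appear or disappear. For any third point $w$, rule (b) gives $C(u,w)=C(v,w)$, so the terms joining $w$ to $u$ and to $v$ cancel. What is left is the term $-\frac12C(u,v)$. By (c), it equals $\frac12N_i$ if the curve runs leftwards and $-\frac12N_i$ if it runs rightwards. It is gained at a minimum and lost at a maximum. The jump is therefore $\frac12N_i$ at a clockwise turn and $-\frac12N_i$ at a counter-clockwise one. These are exactly the coefficients which add up to $r_i$. Thus
\begin{equation}\label{eq:sweep}
S(1)-S(0)=\sum_qC_q+\sum_ir_iN_i .
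\end{equation}
Subtracting \eqref{eq:bottom} from \eqref{eq:top} and using \eqref{eq:sweep} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:indep}
Let $\emptyset\ne V'\subset V$, and let $\pi\colon\M{\Sigma,V}{G}\to\M{\Sigma,V'}{G}$ be the restriction map. For any skeletons $\Gamma$ of $(\Sigma,V)$ and $\Gamma'$ of $(\Sigma,V')$,
\[
\Delta^\Gamma\circ\pi^*=\pi^*\circ\Delta^{\Gamma'}.
\]
\end{corollary}

\begin{proof}
Take for $\gamma$ the edges of $\Gamma'$. There are no double points, and $\hol_\gamma=\pi$.
\end{proof}

\section{BV operators on moduli spaces}\label{sec:BV}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Independence of the skeleton is Corollary \ref{cor:indep} with $V'=V$. The foliation enters \eqref{eq:FR} only through rotation numbers, which are homotopy invariant. Clearly $\Delta(1)=0$. A gauge transformation at $p$ applies one and the same adjoint transformation to $x$ in all the fields $(x)_a$ at $p$, and fixes the other fields. Since $t$ and $\mu$ are invariant, so is $\Delta$.

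To compute the square, put $D_p=\sum_{a<b\text{ at }p}t_{ab}$. The odd operators $D_p$ for different $p$ anticommute. The element $\mu$ is odd and central, so the operators $\mu^L_\ell$ anticommute with the $D_p$, with each other and with themselves. Proposition \ref{prop:square} in the appendix now gives
\[
\Delta^2=\frac14\sum_pD_p^2=\sum_p\rho_p(\phi)-\sum_a(\phi)_a ,
\]
where $a$ runs over all half-edges.

The two halves $a,\bar a$ of an edge cancel in the last sum. Indeed, $\phi$ is the symmetrization of an invariant element $P\in\operatorname{Sym}^3\g$. Viewing $P$ as a constant coefficient operator on $\g$, we have
\[
(\phi)_aF(g)=P(\partial_x)F(ge^{x})\big|_{x=0},\qquad
(\phi)_{\bar a}F(g)=P(\partial_x)F(e^{-x}g)\big|_{x=0}.
\]
Now $e^{-x}g=g\exp(-\Ad_g^{-1}x)$, and $P$ is invariant and of degree three. Hence $(\phi)_{\bar a}=-(\phi)_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
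Choose $V$, and deform $f$ to be tangent to the marked intervals. By Theorem \ref{thm:quasi}, $\Delta$ preserves the $G^V$-invariant functions. These are killed by $\rho_p(\phi)$, so $\Delta$ restricts to a BV operator $\Delta^f$ on them. It remains to see that the two choices do not matter.

Two deformations of $f$ are joined by a homotopy during which the line at $p$ makes some number $n_p\in\frac12\mathbb Z$ of turns. For an edge $\ell$ from $p$ to $p'$, this changes $\rot(\ell)$ by $n_{p'}-n_p$. Since $\mu^L=\mu^R$, the operator $\Delta$ changes by $-\sum_pn_p\rho_p(\mu)$, which kills invariant functions.

Next let $V'\subset V$. Joining each point of $V\setminus V'$ to $V'$ by a path identifies $\M{\Sigma,V}{G}$ with $\M{\Sigma,V'}{G}\times G^{V\setminus V'}$, and the extra gauge group acts simply transitively on the second factor. So $\pi^*$ is a bijection on invariant functions. By Corollary \ref{cor:indep}, it identifies the two BV operators. Two arbitrary sets of marked points are compared through their union.

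Thus $\Delta^f$ is determined by the oriented surface and the homotopy class of $f$. In particular, it is natural under orientation preserving diffeomorphisms. If $\g$ is unimodular, then $\mu=0$ by Proposition \ref{prop:unimodular}, and $f$ does not appear in \eqref{eq:FR}.
\end{proof}

\begin{remark}
Nondegeneracy of the pairing is used only to relate $\mu$ to unimodularity. Theorems \ref{thm:quasi} and \ref{thm:main} hold, with the same proofs, for every odd invariant antisymmetric tensor $t\in\g\otimes\g$.
\end{remark}

\section{Goldman-Turaev Lie bialgebra and \texorpdfstring{$Q(n)$}{Q(n)}}\label{sec:Q}

\subsection{The Lie supergroup \texorpdfstring{$Q(n)$}{Q(n)}}

Let $\xi$ be an odd symbol with $\xi^2=1$. The supergroup $Q(n)$ consists of the invertible elements of the superalgebra $\operatorname{Mat}_n(\R)\otimes\R[\xi]/(\xi^2-1)$. Its points are $g=X+\xi Y$, where $X$ is an invertible matrix with even entries and $Y$ has odd entries. By the sign rule, $\xi$ anticommutes with the entries of $Y$, so
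\[
gg'=(XX'-YY')+\xi\,(XY'+YX').
\]
The \emph{odd trace} $\otr g=\tr Y$ satisfies $\otr(gg')=\otr(g'g)$. Hence $\langle x,y\rangle=\otr(xy)$ is an invariant odd pairing on the Lie superalgebra $\q(n)$. The elementary matrices $E_{ij}$ have dual basis $\xi E_{ji}$, and
\[
\mu=\xi\sum_{i,j}\,[E_{ij},E_{ji}]=0 .
\]
For a real matrix $Z$, expanding $g(1+\eta Z)$ and $g(1+\eta\,\xi Z)$ gives
\begin{equation}\label{eq:fields}
Z^LX=XZ,\qquad Z^LY=YZ,\qquad (\xi Z)^LX=-YZ,\qquad (\xi Z)^LY=-XZ .
\end{equation}

The \emph{odd determinant} is $\odet g=\otr\log(X^{-1}g)$. The series is finite, because $X^{-1}g=1+\xi X^{-1}Y$ is unipotent. We recall why it is a homomorphism. For an even vector field $D$, cyclicity of the odd trace gives
\[
D\odet g=\otr(g^{-1}Dg)-\otr(X^{-1}DX)=\otr(g^{-1}Dg).
\]
So every such $D$ on $Q(n)\times Q(n)$ kills the odd function $\odet(gg')-\odet g-\odet g'$. The Euler field of the odd coordinates is injective on odd functions, and therefore
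\[
\odet(gg')=\odet g+\odet g'.
\]
It follows that $x^L\odet$ is constant. As $\odet$ agrees with $\otr$ to first order at $1$, we get from \eqref{eq:fields}
\begin{equation}\label{eq:odet}
Z^L\odet=0,\qquad(\xi Z)^L\odet=-\tr Z .
\end{equation}

Chord terms are computed by the following operator on functions of $(g,g')$, where $L'$ refers to $g'$:
\[
T=T_1+T_2,\qquad T_1=\sum_{i,j}E_{ij}^L\,(\xi E_{ji})^{L'},\qquad T_2=-\sum_{i,j}(\xi E_{ij})^L\,E_{ji}^{L'} .
\]

\begin{proposition}\label{prop:T}
We have
\begin{gather*}
T(\otr g\,\otr g')=\otr(gg'),\qquad T\otr(gg')=2\otr g\,\otr g',\\
T(\otr g\,\odet g')=\otr g,\qquad T(\odet g\,\odet g')=0,\qquad T\odet(gg')=0 .
\end{gather*}
\end{proposition}

\begin{proof}
Recall that $\sum\tr(AE_{ij})\tr(BE_{ji})=\tr(AB)$ and $\sum\tr(AE_{ij}BE_{ji})=\tr A\,\tr B$. An odd vector field acquires a minus sign when it passes an entry of $Y$. Thus \eqref{eq:fields} gives
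\begin{align*}
T_1(\tr Y\,\tr Y')&=\tr(YX'), & T_1\tr(XY'+YX')&=\tr Y\,\tr Y'-\tr X\,\tr X',\\
T_2(\tr Y\,\tr Y')&=\tr(XY'), & T_2\tr(XY'+YX')&=\tr Y\,\tr Y'+\tr X\,\tr X'.
\end{align*}
Adding the two rows proves the first two identities. By \eqref{eq:odet}, only $T_1$ contributes to the third, and it gives $\sum\tr(YE_{ij})\tr E_{ji}=\tr Y$. The fourth holds because each term of $T$ contains an even vector field. The fifth follows from the additivity of $\odet$.
\end{proof}

\subsection{Goldman-Turaev Lie bialgebra}

Consider a system of closed curves, and write $|\gamma_i|$ for the free homotopy class of $\gamma_i$. For $q\in\gamma_i\cap\gamma_j$, let $\epsilon_q$ be the orientation of $(\dot\gamma_i,\dot\gamma_j)$, and let $\gamma_i\cdot_q\gamma_j$ be the product of the two loops based at $q$. For a self-intersection $q$ of $\gamma_i$, take $u,v$ as in Definition \ref{def:chord}. Let $\gamma'_q$ be the part of $\gamma_i$ from $u$ to $v$, and $\gamma''_q$ the part from $v$ to $u$. The formulas
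\[
[\,|\gamma_i|,|\gamma_j|\,]=\sum_{q\in\gamma_i\cap\gamma_j}\epsilon_q\,|\gamma_i\cdot_q\gamma_j|,
\qquad
\delta|\gamma_i|=\sum_{q}|\gamma'_q|\wedge|\gamma''_q|
\]
define an involutive Lie bialgebra structure on $\Gred$, by theorems of Goldman \cite{Goldman}, Turaev \cite{Turaev} and Chas \cite{Chas}.

Following \cite{ANPS}, we extend it to $\Gred\oplus H_1(\Sigma,\R)$. For homology classes $c,c'$, with the intersection pairing denoted by a dot, set
\[
[\,|\gamma_i|,c\,]=([\gamma_i]\cdot c)\,|\gamma_i|,\qquad[c,c']=0,\qquad\delta c=0 .
\]
This is again an involutive Lie bialgebra: both operations on $\Gred$ respect the grading by $H_1(\Sigma,\mathbb Z)$, and $c$ acts by a linear function of the degree. Its exterior algebra therefore carries the BV operator \cite[Sec.~5]{CMW}
\begin{equation}\label{eq:CE}
\begin{aligned}
\Delta^{[\,,],2\delta}(x_1\cdots x_k)={}&\sum_{i<j}(-1)^{i+j+1}[x_i,x_j]\,x_1\cdots\hat x_i\cdots\hat x_j\cdots x_k\\
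&+\sum_i(-1)^{i-1}\,2\delta(x_i)\,x_1\cdots\hat x_i\cdots x_k .
\end{aligned}
\end{equation}

\subsection{The odd Goldman map}

Define an algebra map $\Phi\colon\wedge(\Gred\oplus H_1(\Sigma,\R))\to\Fun(\M{\Sigma}{Q(n)})$ by sending the free homotopy class of a loop to the odd trace of its holonomy, and its homology class to the odd determinant of its holonomy. This is well defined: both functions are odd and conjugation invariant, $\otr1=0$, and $\odet$ is additive. The precise form of Theorem \ref{thm:Goldman} is the following.

\begin{theorem}
The map $\Phi$ satisfies $\Delta\circ\Phi=\Phi\circ\Delta^{[\,,],2\delta}$.
\end{theorem}

\begin{proof}
It suffices to consider a monomial $x_1\cdots x_k$ in which classes of loops come first and integral homology classes last. Represent the $x_i$ by a system of closed curves $\gamma$. Then $\Phi(x_1\cdots x_k)=\hol_\gamma^*F$ for $F=\chi_1(g_1)\cdots\chi_k(g_k)$, where each $\chi_i$ is $\otr$ or $\odet$. The system has no ends and $\mu=0$, so $\Delta^\gamma=0$. By Theorem \ref{thm:main},
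\[
\Delta\,\Phi(x_1\cdots x_k)=\sum_qC_q .
\]
We compare this with \eqref{eq:CE}, one double point at a time.

Let $q\in\gamma_i\cap\gamma_j$ with $i<j$, and let $g,g'$ be the holonomies of these loops based at $q$. Moving the odd factors $\chi_i,\chi_j$ to the front gives the sign $(-1)^{i+j+1}$. The insertions replace $g,g'$ by $gh,g'h'$. So $C_q$ is
\[
(-1)^{i+j+1}\,\epsilon_q\,T\big(\chi_i(g)\,\chi_j(g')\big)
\]
times the remaining factors. By Proposition \ref{prop:T}, $T(\chi_i\chi_j)$ equals $\otr(gg')$, $\otr g$ or $0$, according as none, one or both of $x_i,x_j$ are homology classes. Summing over $q$ gives the image under $\Phi$ of the $(i,j)$ term in the first line of \eqref{eq:CE}.

Let $q$ be a self-intersection of $\gamma_i$, and let $g,g'$ be the holonomies of $\gamma'_q,\gamma''_q$. Moving $\chi_i$ to the front gives the sign $(-1)^{i-1}$. The insertions turn this factor into $\chi_i(gh_u\,g'h_v)$. So $C_q$ is $(-1)^{i-1}\,T\chi_i(gg')$ times the remaining factors. By Proposition \ref{prop:T}, $T\chi_i(gg')$ equals $2\otr g\,\otr g'$ if $x_i$ is a loop, and $0$ if it is a homology class. Summing over $q$ gives the image of the $i$th term in the second line of \eqref{eq:CE}.
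\end{proof}

\appendix

\section{Lie superalgebras with an odd pairing}\label{app}

\begin{proposition}\label{prop:unimodular}
For all $x\in\g$, we have $\str\ad_x=2\langle\mu,x\rangle$. In particular, $\g$ is unimodular if and only if $\mu=0$.
\end{proposition}

\begin{proof}
Both sides vanish for odd $x$. For even $x$, let $\tau$ be the trace of $\ad_x$ on the odd part of $\g$. The even part is the dual module, so $\str\ad_x=-2\tau$. By invariance, $\langle\mu,x\rangle=\sum_\alpha\langle e_\alpha,[e^\alpha,x]\rangle=-\tau$.
\end{proof}

We now work in tensor powers of $U\g$, with subscripts indicating the factors and all commutators graded. Put $\psi=[t_{12},t_{13}]\in\g^{\otimes3}$. Invariance of $t$ gives $[t_{12},t_{13}+t_{23}]=0$, so
\[
\psi=[t_{12},t_{13}]=[t_{21},t_{23}].
\]
The bracket of two odd elements is symmetric. Hence the first expression is symmetric in $2,3$, and the second in $1,3$. Thus $\psi$ is an invariant graded-symmetric tensor; in particular, $\psi=[t_{13},t_{23}]$. Let $\psi_{abc}$ be its image under $x\otimes y\otimes z\mapsto x_ay_bz_c$, where the indices may repeat. The \emph{Cartan element}, normalized as in \cite{ANPS}, is
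\[
\phi=\tfrac1{24}\,\psi_{111}\in U\g .
\]
For a set $A$ of tensor factors, write $\phi_A$ for the image of $\phi$ under the diagonal map $x\mapsto\sum_{a\in A}x_a$.

\begin{proposition}\label{prop:square}
The element $D_m=\sum_{1\le a<b\le m}t_{ab}$ of $(U\g)^{\otimes m}$ satisfies
\[
\tfrac14D_m^2=\phi_{\{1,\dots,m\}}-\phi_1-\dots-\phi_m .
\]
\end{proposition}

\begin{proof}
The case $m=1$ is trivial. For $m=2$, write two copies of $t$ as $\sum x\otimes y$ and $\sum x'\otimes y'$, with homogeneous terms. Multiply the last two factors of $\psi=t_{12}t_{13}+t_{13}t_{12}$, and then the first two factors of $\psi=t_{13}t_{23}+t_{23}t_{13}$. This gives
\[
\psi_{122}=t_{12}^2+\sum(-1)^{|y'|}\,x'x\otimes yy',\qquad
\psi_{112}=t_{12}^2+\sum(-1)^{|x'|}\,x'x\otimes yy'.
\]
Since $x'$ and $y'$ have opposite parities, $\psi_{112}+\psi_{122}=2t_{12}^2$. By the symmetry of $\psi$,
\[
\phi_{\{1,2\}}-\phi_1-\phi_2=\tfrac3{24}(\psi_{112}+\psi_{122})=\tfrac14t_{12}^2 .
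\]

For $m>2$, put $A=\{1,\dots,m-1\}$ and $t_{Am}=\sum_{a\in A}t_{am}$, so that $D_m=D_{m-1}+t_{Am}$. The element $D_{m-1}$ graded-commutes with the diagonal copy of $\g$ on $A$ and with the $m$th copy. Hence it anticommutes with $t_{Am}$. Applying the case $m=2$ to these two copies of $\g$, we obtain
\[
\tfrac14D_m^2=\tfrac14D_{m-1}^2+\phi_{\{1,\dots,m\}}-\phi_A-\phi_m ,
\]
and the claim follows by induction.
\end{proof}

\end{document}
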